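\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\bx}{{\bf x}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Uniqueness and non-uniqueness of ground states of attractive Bose-Einstein condensates with higher order interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground states of the modified Gross-Pitaevskii energy with attractive contact interaction. In one and two dimensions, we prove uniqueness for all interaction strengths and every radially nondecreasing trap. Uniqueness fails for some interaction strengths in strongly anisotropic planar harmonic traps, and in every three dimensional trap. For the isotropic harmonic trap in three dimensions, only finitely many values of the contact interaction are exceptional. There is exactly one when the higher order interaction is weak, and none when it is strong.
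\end{abstract}
\end{frontmatter}

\section{Introduction}

The Gross-Pitaevskii theory of a Bose-Einstein condensate replaces the force between two atoms by a contact interaction. The next correction, called the higher order interaction (HOI), involves the gradient of the density \cite{Collin}. In $d=1,2,3$ dimensions it leads to the energy
\begin{equation}\label{eq:E}
E=\int_{\R^d}\Big[\frac12|\nabla\phi|^2+V(\bx)|\phi|^2+\frac\beta2|\phi|^4+\frac\delta2\big|\nabla|\phi|^2\big|^2\Big]\rd\bx ,\qquad \|\phi\|=1,
\end{equation}
where $V\ge0$ is the trap, $\beta$ and $\delta$ are the strengths of the contact interaction and of the HOI, and $\|\cdot\|$ is the $L^2$ norm. We call a nonnegative minimizer a ground state. Every minimizer is a ground state times a constant phase.

Bao, Cai and Ruan \cite[Theorem 2.1]{BCR} proved that, for a confining trap and $\delta\neq0$, a ground state exists if and only if $\delta>0$. Using convexity in the density, they obtained uniqueness for $\beta\ge0$, and for $\beta>-\delta/C_\Omega$ in a bounded domain $\Omega$. They left open the case $\beta<0$ in the whole space \cite[Remark 2.1]{BCR}.

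The other uniqueness results known to us assume $\delta=0$ or $V=0$. For $\delta=0$ and $d=2$, Guo, Wang, Zeng and Zhou \cite{GWZZ} obtained uniqueness for almost every subcritical $\beta$ in a class of radial traps. Guo, Lin and Wei \cite{GLW} treated $\beta$ near collapse, and Noris, Tavares and Verzini \cite{NTV} treated the ball. Recently Bai \cite{Bai} proved uniqueness of positive normalized solutions in the whole subcritical range for the traps $|\bx|^2+\vep|\bx|^4$, $\vep\ge0$. That paper also describes one dimensional work of Fukaya, Ikeda and Kikuchi, which requires $2V+rV'$ to be nondecreasing. For $V=0$ and $\delta>0$, minimizers were constructed in \cite{CJS}, and Wu, Liu and Tang \cite{WLT} showed that uniqueness can fail only for a discrete set of masses.

Here we show that the answer to the question of \cite{BCR} depends on the dimension. For $d\le2$, the ground state is unique for all $\beta\in\R$ and $\delta>0$ in every radially nondecreasing trap, with no smoothness or growth assumption. The proof also covers the whole subcritical range for $\delta=0$. For $d=3$, a dilute state can coexist with a concentrated droplet. (A discontinuous self-binding transition in a nonlocal model without a trap is studied in \cite{IM}.)

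Several tools are borrowed. The change of variables in section 2 is from \cite{LWW,CJ}. Combining a count of nodal domains with scaling identities is a known method, see \cite{FL,Bai}. The comparison of radial solutions through their inverse functions goes back to \cite{PS}, and analyticity is used to bound the number of exceptional parameters in \cite{LR,WLT}. The main new steps are the monotonicity properties in Lemmas \ref{lem:stab}, \ref{lem:order} and \ref{lem:flux}.

Section 2 proves uniqueness for $d\le2$. Section 3 gives the counterexamples. Section 4 treats the isotropic harmonic trap and the free problem for $d=3$, and section 5 lists what remains open.

\section{Uniqueness of the ground state in one and two dimensions}

\subsection{Regularity and symmetry}

We call $V\ge0$ \emph{confining} if it is locally bounded and tends to $\infty$ at infinity. A \emph{radial trap} is a nondecreasing function $V\geq0$ of $r=|\bx|$ which is either confining (then we put $R=\infty$), or bounded in a ball $B_R$ and $+\infty$ outside it. Let $X$ be the space with squared norm $\int(|\nabla\phi|^2+(1+V)|\phi|^2)$, so that $X=H^1_0(B_R)$ if $R<\infty$. For all these traps, $X$ embeds compactly in $L^2\cap L^4$.

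We write $a=-\beta$ and regard $E=K+P+D-U$ as a function of $\rho=\phi^2$, where
\[
K=\frac12\|\nabla\sqrt\rho\|^2,\qquad P=\int V\rho,\qquad D=\frac\delta2\|\nabla\rho\|^2,\qquad U=\frac a2\|\rho\|^2 .
\]
All minimizations are over $\rho\geq0$ with $\int\rho=1$, and $E_g=\inf E$. Since $\beta\ge0$ is settled by convexity \cite{BCR}, we assume $a\ge0$ throughout. For $\delta>0$, the Nash inequality shows that a bound on $E$ bounds $K+P+D$. The same holds for $\delta=0$ if $d=1$, or if $d=2$ and $a<C_b:=\inf\|\nabla f\|^2\|f\|^2/\|f\|_{L^4}^4$.

Put $F(t)=\int_0^t(\frac1{4\tau}+\delta)^{1/2}\rd\tau$, $u=F(\rho)$ and $g=(F^{-1})'$. Then $K+D=\frac12\|\nabla u\|^2$ and
\begin{equation}\label{eq:g}
g(u)^2=\frac{4\rho}{1+4\delta\rho},\qquad g'(u)=\frac2{(1+4\delta\rho)^2}.
\end{equation}
Thus $g$ is increasing and concave, and $g(u)\le2u$. For $w\in L^2$ define
\[
E^w(\rho)=E(\rho)+\frac a2\|\rho-w\|^2=K+P+D-a\int w\rho+\frac a2\|w\|^2 .
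\]
A ground state $\rho$ minimizes $E^\rho$.

\begin{lemma}\label{lem:reg}
Let $V$ be confining, a radial trap, or zero, and let $\rho$ minimize $E^w$.

(i) With $\mu=K+P+2D-a\int w\rho$ we have
\begin{equation}\label{eq:EL}
-\Delta u=g(u)W,\qquad W=\mu+aw-V.
\end{equation}
Moreover $u\in X$, $u\to0$ at infinity, and $\|u\|_{L^\infty}$ is bounded in terms of $a$, $\delta$, $\|w\|$ and $K+P+D$.

(ii) Let $w=\rho$. Then $u$ is positive and $C^1$ on $\{V<\infty\}$, and smooth where $V$ is smooth. It decays exponentially if $\limsup_{|\bx|\to\infty}W<0$. If $V$ is a radial trap or zero and $\rho$ is radially nonincreasing, then $u'<0$ on $(0,R)$ and $W(0+)>0$.

(iii) In a radial trap every ground state is radially nonincreasing. For $V=0$ this holds after a translation.
\end{lemma}

{\noindent\it Proof}. (i) This is the Euler-Lagrange equation. It gives $-\Delta u\le2(|\mu|+a|w|)u$, and the local boundedness estimate for subsolutions \cite[Theorem 4.1]{HL} applies because $2>d/2$.

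(ii) The first claims follow from elliptic regularity and the maximum principle. In the radial case $W$ is nonincreasing and $-r^{d-1}u'=\int_0^r\tau^{d-1}g(u)W\rd\tau\ge0$. If this vanishes at some $r_0>0$, then $W\le0$ on $(r_0,R)$, and $u$ is a positive constant there. This is impossible. Hence $u'<0$, which also forces $W(0+)>0$.

(iii) The symmetric decreasing rearrangement $\rho^*$ is a ground state too \cite{LL}. So equality holds in the P\'olya-Szeg\H o inequality for $u$, and hence for each $(u-c)_+$. By (ii), $\nabla u^*\ne0$ on $\{0<u^*<\max u^*\}$. Under this condition the Brothers-Ziemer theorem \cite{BZ} says that equality holds only for translates of the rearrangement. A nonzero translation strictly lowers $\int_{B_r}\rho^*$ for every $r>0$, so it raises $P$ in a radial trap. $\hfill\Box$

\medskip
The following elementary fact is used twice.

\begin{lemma}\label{lem:elem}
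Let $0<L\le\infty$ and $f,k\in C(0,L)\cap L^1(0,L)$ with $k\ge0$. Put $Z_\lambda(x)=\int_0^x(f-\lambda k)$. Suppose that for every $\lambda>0$ the maximum points of $Z_\lambda$ in $[0,L]$ form an interval $I_\lambda$. If $x_*$ is the least maximum point of $Z_0$, then $f/k$ is positive and nonincreasing on $(0,x_*)\cap\{k>0\}$.
\end{lemma}

{\noindent\it Proof}. Fix $x$ in this set. The sets $\{\lambda:I_\lambda\subset[0,x)\}$ and $\{\lambda:I_\lambda\subset(x,L]\}$ are open and disjoint. The first contains all large $\lambda$ and the second all small $\lambda$. Hence $x\in I_{\lambda(x)}$ for some $\lambda(x)>0$, and $f(x)=\lambda(x)k(x)$. For two such points $x<y$, maximality gives $\lambda(y)\int_x^yk\le\int_x^yf\le\lambda(x)\int_x^yk$. $\hfill\Box$

\subsection{Stability and uniqueness}

From now on $g,g',g''$ are evaluated at $u$. We use $\rd W$, $\rd\rho$, etc.\ for Stieltjes measures in the variable $r$.

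\begin{lemma}\label{lem:stab}(Strict stability)
Let $d\le2$, let $V$ be a radial trap, and let $\rho$ be radially nonincreasing and minimize $E^\rho$. Then every radial $v\in X\setminus\{0\}$ with $\int gv=0$ satisfies
\[
Q_0(v):=\int\big(|\nabla v|^2-g'Wv^2\big)>a\|gv\|^2 .
\]
\end{lemma}

{\noindent\it Proof}. (i) \emph{An eigenfunction.} The function $g'$ lies between two positive constants, so $L_0=-\Delta-g'W$ has form domain $X$ and compact resolvent. By \eqref{eq:EL},
\begin{equation}\label{eq:super}
L_0g=-g''|\nabla u|^2\ge0 .
\end{equation}
Pairing with the positive first eigenfunction shows that $L_0\ge0$. That eigenfunction is not orthogonal to $g$, so $Q_0$ is coercive on $\{\int gv=0\}$. Thus $Q_0(v)/\|gv\|^2$ attains a minimum $b>0$ among radial $v$ in this subspace. A minimizer $v$ is $C^1$ and solves
\begin{equation}\label{eq:v}
L_0v=g\omega,\qquad \omega=b\eta-\nu,\qquad \eta=gv,
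\end{equation}
with $\nu\in\R$. Put $Q(\psi)=Q_0(\psi)-b\|g\psi\|^2$ and $M(r)=\int_{B_r}\eta$. We choose the sign of $v$ so that $\max M>0$, and let $r_*\in(0,R)$ be the least maximum point of $M$. We must show $b>a$.

(ii) \emph{The shape of $v$.} We claim that
\begin{equation}\label{eq:shape}
M\ge0,\qquad v>0\ \text{ and }\ v'\le0\ \text{ on }(0,r_*),\qquad v\le0\ \text{ on }(r_*,R).
\end{equation}
Let $\zeta$ be the regular radial solution of $L_0\zeta=0$ with $\zeta(0)=1$. As long as $\zeta>0$, \eqref{eq:super} gives $(r^{d-1}g^2(\zeta/g)')'=r^{d-1}\zeta L_0g\ge0$. Hence $\zeta/g$ is nondecreasing and $\zeta>0$ on $[0,R)$. Since $W(0+)>0$, we have $\zeta'<0$ for small $r$. Let $\bar r$ be the first positive zero of $\zeta'$, with $\bar r=R$ if there is none. Then $W<0$ on $(\bar r,R)$. Redefine $\zeta$ to be the constant $\zeta(\bar r)$ there. Now $\zeta$ is positive, nonincreasing and $C^1$, and
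\[
(L_0-bg^2)\zeta=-gh,\qquad h=bg\zeta+\mathbf 1_{\{r>\bar r\}}\,\zeta Wg'/g .
\]
As $r$ increases, $g$ decreases strictly and $g'/g$ increases. So $h$ is strictly decreasing.

For $\lambda>0$, let $r_1<r_2$ be maximum points of $Z_\lambda(r)=\int_{B_r}g(v-\lambda\zeta)$. We have $r_2<R$ since $Z_\lambda(R)<0$. Also $v=\lambda\zeta$ at $r_2$, and at $r_1$ if $r_1>0$. Thus $\psi=(v-\lambda\zeta)\mathbf 1_{\{r_1<r<r_2\}}$ belongs to $X$ and $\int g\psi=0$. Therefore
\[
0\le Q(\psi)=\int g\psi(\lambda h-\nu)=\lambda\int_{r_1}^{r_2}h\,\rd Z_\lambda=\lambda\int_{r_1}^{r_2}(Z_\lambda-\max Z_\lambda)\,|\rd h| .
\]
It follows that $Z_\lambda$ is constant on $[r_1,r_2]$. By Lemma \ref{lem:elem}, $v/\zeta$ is positive and nonincreasing on $(0,r_*)$, and so is $v$. If $M$ took a negative value, the same argument for $-v$ would give $v<0$ near $0$. Hence $M\ge0$.

For a nodal interval $A$ of $v$ we have $Q(v\mathbf 1_A)=-\nu\int_A\eta$. Suppose that $\nu\ge0$ and $v$ has two positive nodal intervals. A nontrivial combination $\psi$ of the two restrictions has $\int g\psi=0$ and $Q(\psi)\le0$. It is then a minimizer, so $(L_0-bg^2)\psi=cg$ for a constant $c$. As $\psi=0$ on $\{v<0\}$, we get $c=0$, and then $\psi\equiv0$ by ODE uniqueness. This contradiction proves \eqref{eq:shape} for $\nu\ge0$. For $\nu<0$, the same argument shows that $\{v<0\}$ is one interval $(r_1,r_2)$. Then $M$ is nondecreasing on $[r_*,r_1]$ and on $[r_2,R)$. Since $0=M(R)\le M\le M(r_*)$, it is constant on both, and \eqref{eq:shape} follows again.

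In particular, $\eta$ decreases strictly on $(0,r_*)$. Also $v$ cannot vanish on an interval, since that would give $\nu=0$ and $v\equiv0$. So $M>0$ on $(0,R)$ and
\begin{equation}\label{eq:N}
N(r):=d\,M(r)-rM'(r)=d\int_{B_r}\big(\eta(\bx)-\eta(r)\big)\rd\bx>0,\qquad 0<r<R.
\end{equation}

(iii) \emph{The inequality $\int\omega\rho\ge0$.} Put $J_1(r)=\int_{B_r}\nabla u\cdot\nabla v$ and $J_2(r)=\int_{B_r}W\eta$. By \eqref{eq:EL},
\begin{equation}\label{eq:J}
J_1=J_2+|\partial B_r|\,u'v,\qquad J_1(R)=J_2(R).
\end{equation}
For $r\le r_*$, \eqref{eq:shape} gives $J_2\ge J_1\ge0$. If $W\ge0$ on $B_r$, then $J_2(r)\ge0$ because $M\ge0$ and $W$ is nonincreasing. At all remaining radii $W\eta\ge0$. Hence $J_2\ge0$ everywhere, and $J_1\ge J_2\ge0$ for $r>r_*$.

Let $\theta=4\delta\rho/(1+4\delta\rho)$. By \eqref{eq:g}, $\rho g'/g^2=(1-\theta)/2$ and $\nabla(\rho/g)=\frac12(1+\theta)\nabla u$. Testing \eqref{eq:v} with $\rho/g\in X$ and using \eqref{eq:J}, we obtain
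\[
2\int\omega\rho=\int\big[(1+\theta)\nabla u\cdot\nabla v-(1-\theta)W\eta\big]=\int_0^R\theta\,\rd(J_1+J_2)\ge0,
\]
since $\theta$ is nonnegative and nonincreasing.

(iv) \emph{A Pohozaev identity.} Let $\Pi(r)=r|\partial B_r|(u'v'+W\eta)$. Equations \eqref{eq:EL} and \eqref{eq:v} give
\[
\rd\Pi=|\partial B_r|\big[(2-d)u'v'+d\cdot W\eta-r\rho'\omega\big]\rd r+rM'\,\rd W .
\]
The first term on the right is integrable, and the second is nonnegative for $r>r_*$. Thus $\Pi(R-)$ exists in $(-\infty,\infty]$. Integration by parts gives $J_1(R)=J_2(R)=\int M|\rd W|$; for $R=\infty$ the boundary term vanishes because $V\eta\in L^1$. Since $\int(d\cdot\rho+r\rho')=0$, we also have $\int\omega(d\cdot\rho+r\rho')=b\int N|\rd\rho|$. With $|\rd W|=a|\rd\rho|+\rd V$, we arrive at
\begin{equation}\label{eq:poh}
\Pi(R-)=\int N\,\rd V+(a-b)\int N|\rd\rho|+(2-d)\int M|\rd W|+d\int\omega\rho .
\end{equation}

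Suppose $b\le a$. Then all four terms on the right are nonnegative. If $R=\infty$, the first is positive by \eqref{eq:N}. But $\Pi(r)/r$ is integrable, so $\Pi(\infty)=0$, a contradiction. If $R<\infty$, then $\Pi(R-)=R|\partial B_R|u'(R)v'(R)\le0$ by \eqref{eq:shape}. So every term in \eqref{eq:poh} vanishes, and $\nu=b\int\rho\eta=b\int M|\rd\rho|>0$. Then $L_0(-v)>0$ for $r>r_*$, and Hopf's lemma gives $u'(R)<0<v'(R)$. Hence $\Pi(R-)<0$, again a contradiction. $\hfill\Box$

\begin{theorem}\label{thm:main}(Uniqueness)
Let $d\in\{1,2\}$ and let $V$ be a radial trap. For every $\delta>0$ and every $\beta\in\R$, the ground state of \eqref{eq:E} is unique. The same is true for $\delta=0$, provided that $\beta>-C_b$ when $d=2$.
\end{theorem}

{\noindent\it Proof}. Let $a>0$, and let $\mathcal C$ be the convex set of nonnegative radially nonincreasing functions in $L^2(B_R)$. For $w\in\mathcal C$, the direct method gives a minimizer $\Phi(w)$ of $E^w$. It is unique, by strict convexity if $\delta>0$ and by simplicity of the lowest eigenvalue if $\delta=0$. Rearrangement gives $\Phi(w)\in\mathcal C$. Compactness and uniqueness show that $\Phi$ is continuous in $L^2$. Every ground state is a fixed point of $\Phi$, by Lemma \ref{lem:reg}(iii).

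Firstly, every fixed point $\rho$ is attracting: for some $\vep>0$,
\[
\|\Phi(w)-\rho\|\le(1-\vep)\|w-\rho\|\qquad\text{if } w\in\mathcal C,\ \|w-\rho\|<\vep .
\]
Otherwise there are $w_n\to\rho$ such that $\rho_n=\Phi(w_n)$ satisfies $\|\rho_n-\rho\|>(1-\frac1n)\|w_n-\rho\|$. The functions $u_n=F(\rho_n)$ are uniformly bounded and tend to $u$ in $L^2$. Let $\mu_n$ be their multipliers, and set
\[
\vep_n=\|u_n-u\|_X+|\mu_n-\mu|,\qquad (v_n,m_n,\xi_n)=\vep_n^{-1}(u_n-u,\ \mu_n-\mu,\ w_n-\rho).
\]
Along a subsequence, $v_n\to v$ weakly in $X$ and strongly in $L^2$, and $m_n\to m$. Then $(\rho_n-\rho)/\vep_n\to gv$ in $L^1\cap L^2$. Hence $\int gv=0$, and we may assume that $\xi_n\rightharpoonup\xi$ in $L^2$ with $\|\xi\|\le\|gv\|$. Subtracting the equations \eqref{eq:EL} gives
\[
-\Delta v_n-c_nWv_n=g(u_n)(m_n+a\xi_n),
\]
where the difference quotients $c_n$ of $g$ lie between two positive constants and tend to $g'$ in measure. In the limit, $L_0v=g(m+a\xi)$. If $v=0$, then $\xi=0$ and $m=0$, and testing with $v_n$ gives $\|v_n\|_X\to0$. This contradicts $\|v_n\|_X+|m_n|=1$. So $v\ne0$ and $Q_0(v)=a\int\xi gv\le a\|gv\|^2$, contrary to Lemma \ref{lem:stab}.

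Secondly, every orbit $w_{n+1}=\Phi(w_n)$ in $\mathcal C$ converges. For $n\ge1$,
\[
E(w_{n+1})+\frac a2\|w_{n+1}-w_n\|^2\le E(w_n).
\]
So the orbit is precompact in $L^2$ and $\|w_{n+1}-w_n\|\to0$. Any limit point is a fixed point, and it attracts the whole orbit.

The basins of attraction of the fixed points are therefore disjoint open sets that cover $\mathcal C$. As $\mathcal C$ is connected, there is only one fixed point. $\hfill\Box$

\section{Non-uniqueness of ground states}

Monotonicity of $V$ cannot be dropped from Theorem \ref{thm:main}, because symmetry breaks in ring-shaped traps for $\delta=0$ \cite{GZZ}. We now show that radial symmetry and the condition $d\le2$ cannot be dropped either, even for harmonic traps. Define
\begin{equation}\label{eq:C}
C_*=\inf\Big\{\frac{\|\nabla\phi\|^2+\|\nabla\phi^2\|^2}{\|\phi^2\|^2}:\ 0\le\phi\in H^1(\R^3),\ \|\phi\|=1\Big\}.
\end{equation}
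If $A$ denotes the numerator, the Gagliardo-Nirenberg and Nash inequalities give $\|\phi^2\|^2\le C\min(A^{3/2},A^{3/5})\le CA$. So $C_*>0$.

\begin{theorem}\label{thm:non}(Non-uniqueness)

(i) Let $d=3$, let $V$ be any confining potential, and let $0<\vep<1$. For every sufficiently small $\delta>0$, there are at least two ground states for some $\beta$ with $|\beta+C_*\delta^{1/3}|\le\vep C_*\delta^{1/3}$.

(ii) Let $d=2$ and $V=\frac12(\gamma^2x^2+y^2)$. If $\delta$ is large enough and $0<\gamma\le\gamma_0(\delta)$, there are at least two ground states for some $\beta\in[-\delta/256,0)$.
\end{theorem}

{\noindent\it Proof}. Fix $V$ and $\delta>0$, and let $a_n\to a$. Any corresponding ground states have a subsequence converging weakly in $X$ to a ground state for $a$. The convergence is strong, since $K+P+D$ converges and each term is lower semicontinuous. So if the ground state is unique for all $a$ in an interval, it depends continuously on $a$ there. We show that this is impossible.

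(i) A fixed trial function gives $E_g\le A$ for all $\delta\le1$ and $a\ge0$, with some $A>0$. Let $a_\pm=(1\pm\vep)C_*\delta^{1/3}$. By \eqref{eq:C} and scaling, $U\le(1-\vep)(K+D)$ at $a=a_-$, so $K\le A/\vep$ for a ground state there. For $a\le a_+$ we have $U\le C\delta^{1/3}K^{3/2}$. Thus, for small $\delta$,
\[
E\ge\tfrac34K\qquad\text{whenever }K\le2A/\vep .
\]
In particular, no ground state has $K=2A/\vep$. Now take a compactly supported function whose quotient in \eqref{eq:C} is below $(1+\vep)C_*$, and rescale it to length $\delta^{1/3}$. This gives $E_g\le-c\,\delta^{-2/3}+O(1)<0$ at $a=a_+$, so $K>2A/\vep$ there. Hence $K$ cannot be continuous on $[a_-,a_+]$.

(ii) Let $0\le a\le\delta/256$. We claim that
\begin{equation}\label{eq:barrier}
E\ge\tfrac12+\tfrac12\|\partial_x\phi\|^2\qquad\text{if }a=0\text{ or }\|\partial_x\phi\|\le1/\delta .
\end{equation}
For fixed $x$, let $\|\cdot\|_y$ be the $L^2$ norm in $y$, and put
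\[
n=\int\rho\,\rd y,\qquad \tau=\frac12\int\big(|\partial_y\phi|^2+y^2\rho-\rho\big)\rd y\ge0 .
\]
It suffices to show $2\tau+\delta\|\partial_y\rho\|_y^2\ge a\|\rho\|_y^2$. This is clear if $a=0$ or $\|\rho\|_y\le16\|\partial_y\rho\|_y$. Otherwise, the inequality $\|\rho\|_y^4\le n^2\sup_y\rho^2\le n^2\|\rho\|_y\|\partial_y\rho\|_y$ gives $\|\rho\|_y\le n/4$. Then $\int_{|y|\le2}\rho\,\rd y\le n/2$, so $2\tau\ge n$. Since $n\le\|\phi\|\|\partial_x\phi\|\le1/\delta$, we get $a\|\rho\|_y^2\le an^2/16\le n$. This proves \eqref{eq:barrier}.

The Gaussian ground state of the linear problem gives $E_g\le\frac12+\frac\gamma2+C\delta\sqrt\gamma<\frac12+\frac1{2\delta^2}$ for small $\gamma$. So no ground state has $\|\partial_x\phi\|=1/\delta$, and $\|\partial_x\phi\|<1/\delta$ at $a=0$. Next fix a normalized $\varphi\in C_c^\infty$ with $16\|\nabla\varphi^2\|<\|\varphi^2\|$. At $a=\delta/256$, its energy is at most $C-c\,\delta$, uniformly in $\gamma\le1$. For large $\delta$ this is negative, and \eqref{eq:barrier} forces $\|\partial_x\phi\|>1/\delta$ for a ground state. Continuity fails again. $\hfill\Box$

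\section{Ground states in an isotropic harmonic trap in three dimensions}

In this section $d=3$, $\delta>0$ and $V=\frac12\gamma^2|\bx|^2$ with $\gamma\ge0$. For $\gamma=0$, ground states are centered at the origin. Minimality under dilations gives the first of the identities
\begin{equation}\label{eq:vir}
2K-2P+5D=3U,\qquad 3E_g=K-2D+5P,\qquad \mu=E_g+D-U,
\end{equation}
and the others follow from it and Lemma \ref{lem:reg}.

\subsection{Comparison of two ground states}

Suppose that $a>0$ and that $\rho_0\ne\rho_1$ are ground states. We write $[K]=K_1-K_0$, and likewise for $P,D,U$. Let $T_j=\rho_j(0)$, and let $r_j(t)$ be the inverse function of $\rho_j$. For $0<t<T_j$ put
\[
s_j(t)=|u_j'(r_j(t))|,\qquad \sigma_j=r_j^2s_j=r_j^2F'/|r_j'| ,
\]
and set $r_j=\sigma_j=0$ for $t\ge T_j$. In terms of $r(t)$, the mass is $\frac{4\pi}3\int r^3\rd t$, and
\begin{equation}\label{eq:level}
\begin{gathered}
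U=\frac{4\pi a}3\int tr^3\rd t,\qquad P=\frac{2\pi\gamma^2}5\int r^5\rd t,\\
K=2\pi\int\frac{\sigma F'}{1+4\delta t}\rd t,\qquad D=2\pi\int\frac{4\delta t\,\sigma F'}{1+4\delta t}\rd t .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:order}
The two states can be labeled so that $M(r)=\int_{B_r}(\rho_1-\rho_0)\ge0$. Then
\begin{equation}\label{eq:signs}
[U]>0,\qquad [P]\le0,\qquad \nu:=\mu_0-\mu_1>0,\qquad 0<[K]\le2\nu .
\end{equation}
Moreover, there is $t_*\in(0,T_0)$ such that $r_1\le r_0$ on $(0,t_*]$, while $r_1/r_0$ is greater than $1$ and nondecreasing on $(t_*,T_0)$.
\end{lemma}

{\noindent\it Proof}. Let $T=\max(T_0,T_1)$ and $Z_\ell(t)=\int_t^T(r_1^3-\ell^3r_0^3)$. For $\ell>1$, let $t'<t''$ be maximum points of $Z_\ell$ in $[0,T]$. Since $Z_\ell(0)<0$, both are positive, and $r_1=\ell r_0$ at both. On $I=[t',t'']$, replace $r_1$ by $\ell r_0$ and $r_0$ by $r_1/\ell$. This defines two admissible densities $\tilde\rho_1,\tilde\rho_0$ of mass one. As $\sigma$ is homogeneous of degree one in $r$, the gradient terms cancel in
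\begin{align*}
0&\le E(\tilde\rho_1)+\ell E(\tilde\rho_0)-E(\rho_1)-\ell E(\rho_0)\\
&=\frac{4\pi a}3(1-\ell^{-2})\int_It(r_1^3-\ell^3r_0^3)\rd t+\frac{2\pi\gamma^2}5(1-\ell^{-4})\int_I(\ell^5r_0^5-r_1^5)\rd t .
\end{align*}
With $\hat Z=Z_\ell-\max Z_\ell\le0$, the first integral equals $\int_I\hat Z$. By convexity of $x^{5/3}$, the second is at most $\frac53\ell^2\int_Ir_0^2\hat Z'=\frac53\ell^2\int_I\hat Z\,|\rd(r_0^2)|\le0$. Hence $\hat Z=0$ on $I$.

Label the states so that $\max Z_1>0$, and let $t_*$ be the largest maximum point of $Z_1$. Then $r_1(t_*)=r_0(t_*)>0$. Lemma \ref{lem:elem}, in the variable $T-t$, gives the assertion on $(t_*,T_0)$. In particular $\rho_1>\rho_0$ for small $r>0$. If $Z_1$ took a negative value, exchanging the labels would give the opposite inequality. So $Z_1\ge0$. Since $\int_{B_r}\rho_j=\frac{4\pi}3\min_{t}(tr^3+\int_t^Tr_j^3)$, we get $M\ge0$. Consequently
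\begin{equation}\label{eq:UP}
[U]=\frac a2\int_0^\infty M|\rho_0'+\rho_1'|\rd r>0,\qquad [P]=-\gamma^2\int_0^\infty Mr\,\rd r\le0 .
\end{equation}
The two energies are equal, so \eqref{eq:vir} gives
\begin{equation}\label{eq:diff}
3[D]=[U]+4[P],\qquad 3\nu=2[U]-4[P],\qquad [K]=\nu-[P]=2[D]-5[P].
\end{equation}
This proves \eqref{eq:signs}.

It remains to show that $\{r>0:\rho_1>\rho_0\}$ has only one component. Each component $A$ is bounded, because $M\ge0=M(\infty)$. Let $\eta_A=(\rho_1-\rho_0)\mathbf 1_A$ and $e(\tau)=E(\rho_1-\tau\eta_A)$, without normalizing the mass. The Euler-Lagrange equations give $e'(1)-e'(0)=-\nu\int\eta_A<0$. Moreover,
\[
e''(\tau)=\frac14\int_A\frac{|\rho_0\nabla\rho_1-\rho_1\nabla\rho_0|^2}{(\rho_1-\tau\eta_A)^3}+\delta\|\nabla\eta_A\|^2-a\|\eta_A\|^2
\]
is nondecreasing on $[0,1]$. So $e''(0)<0$. Two components would thus give a perturbation of $\rho_1$ with zero integral and negative second variation, which is impossible. $\hfill\Box$

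\begin{lemma}\label{lem:flux}
For every $c>1$ there is $t_c\in(0,T_0]$ such that $(\sigma_1-c\sigma_0)(t-t_c)$ is nonnegative on $(0,\infty)$ and not identically zero.
\end{lemma}

{\noindent\it Proof}. On $(0,T_0)$ put $V_j=V(r_j)$, $W_j=\mu_j+at-V_j$, $Y_j=W_j/s_j^2$, and
\[
\ell=r_1/r_0,\qquad \kappa=s_1/s_0,\qquad p=\log(\sigma_1/\sigma_0)=\log(\ell^2\kappa).
\]
From $r_j'=-F'/s_j$ and \eqref{eq:EL},
\[
(\log\sigma_j)'=-Y_j,\qquad Y_j'=2Y_j^2+\frac a{s_j^2}+\frac{2F'}{r_js_j^3}(V_j-2W_j).
\]
Hence
\begin{equation}\label{eq:p1}
s_1^2p'=\kappa^2W_0-W_1=(\kappa^2-1)W_0+\nu+(\ell^2-1)V_0 ,
\end{equation}
and wherever $p'=0$,
\[
p''=\frac a{s_0^2}(1-\kappa^{-2})+\frac{2F'}{r_0s_0^3}B,\qquad B=V_0\Big(1-\frac\ell{\kappa^3}\Big)-2W_0\Big(1-\frac1{\ell\kappa}\Big).
\]
We claim that $p''>0$ at every critical point $\bar t$ with $p(\bar t)>0$.

Suppose first that $\kappa>1$ at $\bar t$. Then $\ell\kappa>1$, and \eqref{eq:p1} gives
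\[
B\ge V_0\Big\{1-\frac\ell{\kappa^3}+2\,\frac{\ell^2-1}{\kappa^2-1}\Big(1-\frac1{\ell\kappa}\Big)\Big\}.
\]
If $\ell\le1$, then $\ell^2>1/\kappa$ gives $2(1-\ell^2)<\kappa^2-1$, so the brace is at least $1/(\ell\kappa)-\ell/\kappa^3>0$. If $1<\ell\le\kappa^3$, it is clearly nonnegative. If $\ell>\kappa^3$, its last term is at least $2(\ell^2-1)/\kappa^2\ge\ell/\kappa^3-1$. So $B\ge0$ and $p''>0$.

Suppose next that $\kappa\le1$ at $\bar t$. Then $\ell>1$, so $\bar t>t_*$, and $W_0(\bar t)>0$ by \eqref{eq:p1}. On $[\bar t,T_0)$ we therefore have $\ell>1$ and $W_0>0$. We also have $\ell\kappa\ge1$ there, because $\ell'\ge0$. At any critical point in this interval, \eqref{eq:p1} gives $\kappa<1$, so $B\le0$ and $p''<0$. It follows that $p'<0$ on $(\bar t,T_0)$. As $\sigma_0(T_0)=0$, this forces $T_1=T_0=T$. Taylor expansion of $u_j$ at the origin shows that $\ell^2$ increases to $W_0(T)/W_1(T)$. On $(\bar t,T)$ we obtain
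\[
1-\frac\nu{W_0}\ge\frac{W_1}{W_0}>\kappa^2\ge\ell^{-2}\ge1-\frac\nu{W_0(T)},
\]
which is impossible since $W_0$ is increasing. This proves the claim.

Thus every component of $\{p>\log c\}$ has $0$ or $T_0$ as an endpoint. But $1/r_j(t)=\int_0^tF'/\sigma_j$ and $r_1\le r_0$ near $0$, so $p$ is not positive throughout any interval $(0,t)$. Hence $\{p>\log c\}$ is an interval $(t_c,T_0)$, possibly empty, and $p\not\equiv\log c$. $\hfill\Box$

\begin{theorem}\label{thm:crit}(A uniqueness criterion)
Let $\gamma\ge0$ and $\delta>0$. If a ground state satisfies $K\le2D$, it is the only ground state. This holds in particular if $E_g\le0$. For $V=0$, the minimizer is unique up to translation and phase whenever it exists.
\end{theorem}

{\noindent\it Proof}. Suppose there are two, and take $c=K_1/K_0>1$. By \eqref{eq:level}, Lemma \ref{lem:flux} and $2[D]\le[K]$,
\begin{equation}\label{eq:key}
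0<8\pi\delta\int_0^\infty\frac{|\sigma_1-c\sigma_0|\,|t-t_c|\,F'}{1+4\delta t}\rd t=D_1-cD_0\le[K]\Big(\frac12-\frac{D_0}{K_0}\Big).
\end{equation}
Hence $K_1-2D_1\ge K_0-2D_0>0$, and $E_g>0$ by \eqref{eq:vir}. For $V=0$, dilation shows that $E_g\le0$. $\hfill\Box$

\subsection{The exceptional interaction strengths}

For $\gamma>0$, let $\Sigma$ be the set of $\beta\in\R$ for which the ground state is not unique.

\begin{theorem}\label{thm:3d}(Gas-droplet transition)
The infimum \eqref{eq:C} is attained at a unique radially decreasing function $\sqrt{\rho_*}$. There are absolute constants $0<c_1<c_2$ with the following properties.

(1) If $\delta\gamma^{3/2}\le c_1$, then $\Sigma$ consists of one point $\beta_c$, at which there are exactly two ground states. As $\delta\gamma^{3/2}\to0$,
\[
\beta_c=-C_*\delta^{1/3}+\big(3\|\rho_*\|^{-2}+o(1)\big)\gamma\delta .
\]

(2) If $\delta\gamma^{3/2}\ge c_2$, then $\Sigma$ is empty.

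(3) For all $\delta,\gamma>0$, the set $\Sigma$ is finite.
\end{theorem}

{\noindent\it Proof}. Rescaling lengths by $L$ changes $(a,\delta,\gamma)$ into $(a/L,\delta/L^3,\gamma L^2)$. The function $E_g$ is concave and strictly decreasing in $a$; let $\bar a>0$ be its zero. By Theorem \ref{thm:crit}, we only need to consider $a\in[0,\bar a]$.

We first record a bound for a ground state with $T=\rho(0)$. Integrating \eqref{eq:EL} gives the first inequality in
\begin{equation}\label{eq:sup}
|\rho'(r)|\le\tfrac43T(\mu+aT)\,r,\qquad T^2\le CK^2(\mu+aT).
\end{equation}
It implies $\rho\ge T/3$ for $r^2\le1/(\mu+aT)$, and the second follows from the Sobolev inequality $\int\rho^3\le CK^3$.

(1) Take $\delta=1$ and let $\gamma\to0$. Compactly supported trial functions in \eqref{eq:C} show that $\bar a\to C_*$. Consider any sequence of ground states with $a\in[0,\bar a]$. A Gaussian trial function gives $0\le E_g\le\frac32\gamma+O(\gamma^{5/2})$, so $K+D$ is bounded. By radial compactness, along a subsequence $a\to a_\infty\le C_*$ and $\rho\to\rho_\infty$ in $L^2$. Put $m=\int\rho_\infty\le1$. There are two cases.

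\emph{Gas: $m=0$.} Then $U\to0$ and $K\to0$, so $U\le CK^{3/2}=o(K)$. Since $K+P\ge\frac32\gamma$ and $\mu\le2E_g$, we obtain, using \eqref{eq:sup},
\begin{equation}\label{eq:gas}
K=O(\gamma),\quad E_g=(\tfrac32+o(1))\gamma,\quad T=O(\gamma^{3/2}),\quad |\rho'(r)|\le C\gamma^{5/2}r .
\end{equation}

\emph{Droplet: $m>0$.} Applying \eqref{eq:C} to the density $\rho_\infty(m^{1/3}\bx)$ and using lower semicontinuity gives
\[
\tfrac12C_*m^{-2/3}\|\rho_\infty\|^2\le(K+D)(\rho_\infty)\le\limsup(K+D)\le\tfrac12a_\infty\|\rho_\infty\|^2 .
\]
So equality holds throughout, $m=1$, $a_\infty=C_*$, and $\sqrt{\rho_\infty}$ attains \eqref{eq:C}. Optimizers of \eqref{eq:C} are ground states for $\gamma=0$, $a=C_*$. By Theorem \ref{thm:crit} there is only one centered optimizer, and we call its density $\rho_*$. Moreover $K\to K_*$ and $D\to D_*$. By \eqref{eq:vir}, $K_*=2D_*$ and $\mu\to\mu_*=-K_*<0$. By \eqref{eq:sup}, $\rho\to\rho_*$ locally uniformly.

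The first case occurs for $a=0$. The second occurs for $a=\bar a$, where $E_g=0$; so $\rho_*$ exists. For small $\gamma$, no ground state with $a\in[0,\bar a]$ has $\|\rho\|=\frac12\|\rho_*\|$. We call it a gas or a droplet according as $\|\rho\|$ is below or above this value. The sets of $a$ admitting a gas, respectively a droplet, are closed and nonempty, and they cover $[0,\bar a]$. Ground states for $a<a'$ satisfy $\|\rho_a\|\le\|\rho_{a'}\|$, as one sees by adding the two minimality inequalities. So the two sets meet in exactly one point $a_c$. It remains to exclude two states of the same kind.

Two gases would satisfy $[D]>0$ by \eqref{eq:key}. By \eqref{eq:UP} and \eqref{eq:diff}, this means
\[
\int_0^\infty M\Big(\frac a2|\rho_0'+\rho_1'|-4\gamma^2r\Big)\rd r>0,
\]
which contradicts \eqref{eq:gas} for small $\gamma$.

Suppose there are two droplets along a sequence $\gamma\to0$, and let $\vep=|u_1(0)-u_0(0)|+\nu\to0$. The radial initial value problem for \eqref{eq:EL} depends smoothly on $(u(0),\mu,a,\gamma)$. So along a subsequence, $\nu/\vep\to\hat\nu$ and $(u_1-u_0)/\vep\to z$ in $C^2_{\rm loc}$, with $|z(0)|+\hat\nu=1$. Locally uniformly for $0<t<\rho_*(0)$, it follows that $p/\vep\to\hat p$ and $\vep^{-1}\log\ell\to\hat q$, where $\hat q$ is $z/(r|u_*'|)$ evaluated at the level $\rho_*=t$. For $c=K_1/K_0$, by \eqref{eq:signs} we may also assume that $(c-1)/\vep\to\hat c\in[0,2\hat\nu/K_*]$ and that $t_c$ converges.

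The right side of \eqref{eq:key} is $o(\vep)$, because $D_0/K_0\to\frac12$. Fatou's lemma gives $\hat p\equiv\hat c$. Dividing \eqref{eq:p1} by $\vep$ and passing to the limit, we find
\[
2(\hat c-2\hat q)(\mu_*+C_*t)+\hat\nu=0,\qquad 0<t<\rho_*(0).
\]
The factor $\mu_*+C_*t$ vanishes inside this interval, by $\mu_*<0$ and Lemma \ref{lem:reg}(ii). Hence $\hat\nu=0$, then $\hat c=0$, and then $\hat q\equiv0$. So $z\equiv0$, a contradiction.

At $a=a_c$ the gas gives $E_g=(\frac32+o(1))\gamma$. For the droplet $\rho$, \eqref{eq:C} and the exponentially decaying trial density $\rho_*$ give
\[
\tfrac12(C_*-a_c)\|\rho\|^2\le E_g\le\tfrac12(C_*-a_c)\|\rho_*\|^2+O(\gamma^2).
\]
Thus $C_*-a_c=(3\|\rho_*\|^{-2}+o(1))\gamma$. Scaling back gives the formula for $\beta_c$.

(2) Take $\gamma=1$, let $\delta\to\infty$, and put $L=\delta^{1/7}$, $\vep=L^{-4}$, $b=aL^{-5}$. Then $E_g=L^2e(\vep,b)$, where
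\[
e(\vep,b)=\frac12\inf\Big\{\vep\|\nabla\sqrt\rho\|^2+\int|\bx|^2\rho+\|\nabla\rho\|^2-b\|\rho\|^2:\ \sqrt\rho\in X,\ \int\rho=1\Big\}.
\]
By the Nash inequality, $e$ is finite for $\vep\ge0$ and $e(0,0)>0$. Choose $b_0$ with $e(1,b_0)<0$. For $b\ge b_0$, Theorem \ref{thm:crit} applies. On $[0,b_0]$, the continuous functions $e(\vep,\cdot)$ decrease to the continuous function $e(0,\cdot)$, and the convergence is uniform by Dini's theorem. So ground states satisfy
\[
L^{-2}K\le e(\vep,b)-e(0,b)\to0,\qquad L^{-2}(P+D)\ge e(0,0).
\]
If $K>2D$, then \eqref{eq:vir} gives $P+D\le3K$, which is impossible for large $\delta$. Hence Theorem \ref{thm:crit} applies again.

(3) Let $H=-\frac12\Delta+V$, with domain $\mathcal Y=\{\phi\in H^2:|\bx|^2\phi\in L^2\}$. Ground states are zeros of the polynomial map
\[
(\phi,\mu,a)\mapsto\big(H\phi-\delta\phi\Delta\phi^2-a\phi^3-\mu\phi,\ \|\phi\|^2-1\big)
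\]
from $\mathcal Y\times\R^2$ to $L^2\times\R$. For $a\in[0,\bar a]$, they are uniformly bounded by \eqref{eq:sup}. By \eqref{eq:EL}, the maximum principle and elliptic estimates, they and their derivatives decay exponentially, uniformly in $a$. So they form a compact set in $\mathcal Y\times\R^2$. At a ground state, the $\phi$-derivative of the first component is $(1+4\delta\phi^2)H$ plus a first order operator with bounded coefficients. It is therefore Fredholm.

By Lyapunov-Schmidt reduction, the zero set near each ground state is an analytic subset of a finite dimensional analytic manifold. Cover the ground states by finitely many compact semianalytic pieces of these sets, and map the pieces by $(a,E)$. The image is a compact subanalytic set in $\R^2$ whose lower boundary over $[0,\bar a]$ is the graph of $E_g$. So this graph is subanalytic, and a function on a compact interval with compact subanalytic graph is differentiable outside a finite set \cite{BM}. On the other hand, two ground states give two supporting lines of $E_g$ with slopes $-\frac12\|\rho_j\|^2$. These differ by \eqref{eq:signs}, so $E_g$ is not differentiable there. $\hfill\Box$

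\section{Conclusion}

In one and two dimensions, the uniqueness theorem of \cite{BCR} extends to all attractive interactions in every radial trap. It does not extend to all planar harmonic traps, or to any confining trap in three dimensions. For the isotropic harmonic trap in three dimensions, we found the exact number of ground states for every $\beta$ when $\delta\gamma^{3/2}$ is small or large. Two questions remain open. For intermediate $\delta\gamma^{3/2}$, we proved only that $\Sigma$ is finite, although we expect it to contain at most one point. We also do not know whether uniqueness holds for all $\beta$ and $\delta>0$ in weakly anisotropic planar harmonic traps.

\end{document}
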